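\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Sufficiency of the Collision Criterion for Instability\\ of Small Amplitude Periodic Waves in KdV-Type Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koll\'ar, Deconinck and Trichtchenko found a necessary condition for high-frequency instability of small-amplitude periodic waves in scalar Hamiltonian equations: a polynomial built from the dispersion relation must have a root in $[-1/4,0)$. We study the converse. For every analytic nonlinearity $f$ with $f''(0)\ne0$ and almost every polynomial dispersion relation, we prove that each such root produces an instability, whatever the distance between the colliding modes, and we compute its growth rate. The word ``almost'' cannot be removed. Every balanced higher-order KdV equation with quadratic nonlinearity has an isolated parameter value at which the condition holds and the waves are spectrally stable, and it has only finitely many such values. For the Kawahara equation the classification is complete: nonresonant small-amplitude waves are spectrally stable if and only if $\beta\le0$, $\beta>4/5$, or $\beta=27/95$.
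\end{abstract}

\section{Introduction}

We consider $2\pi$-periodic traveling waves of small amplitude $\ep$ for the scalar Hamiltonian equations
\begin{equation}
u_t+\partial_x\,m(-i\partial_x)u=\partial_xf(u),\qquad m(k)=\sum_{j=1}^N\alpha_jk^{2j}. \label{pde}
\end{equation}
Here $\alpha_j\in\RR$, $\alpha_N\ne0$, and $f(u)=f_2u^2+f_3u^3+\cdots$ is real analytic near $0$. The main examples are the balanced equations
\begin{equation}
m(k)=k^{2q}-\beta k^{2p},\qquad p>q\ge1,\qquad f(u)=u^2. \label{bal}
\end{equation}
The case $(p,q)=(2,1)$ is the Kawahara equation $u_t=u_{xxx}+\beta u_{xxxxx}+(u^2)_x$.

Away from the origin, unstable spectrum can emerge only where eigenvalues of opposite Krein signature meet at zero amplitude \cite{MacKay,DT}. Koll\'ar, Deconinck and Trichtchenko \cite[Theorem 2]{KDT} identified these collisions, for modes at distance $n$, with the roots $\gamma\in[-1/4,0)$ of an explicit polynomial. They also found the values of $\beta$ for which \eqref{bal} has such roots. Their condition is only necessary, although the collisions examined numerically in \cite{TDK} did lead to instability.

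Creedon, Deconinck and Trichtchenko \cite{CDT} and Akers and Creedon \cite{AC} derived formal expansions of the unstable spectrum for the lowest values of $n$. These expansions support sufficiency, under the assumption that only two eigenvalues meet. Rigorous results exist for other models, such as the Euler--Poisson system \cite{NRS}. For gravity water waves, Berti, Corsi, Maspero and Ventura \cite{BCMV} showed that the $n$-th instability is governed by one coefficient of order $\ep^n$, and that this coefficient does not vanish identically in the depth. Our treatment of double collisions follows their plan. The spectrum near the origin is described in \cite{HJ,MR} under nondegeneracy assumptions, and stability of Kawahara waves in a particular scaling regime is proved in \cite{HLS}.

We obtain three results.
\begin{itemize}
\item If $f_2\ne0$, then for almost every dispersion relation the condition of \cite{KDT} is necessary and sufficient for high-frequency instability. Every root, for every $n$, produces a growth rate of exact order $\ep^n$ (Theorem~\ref{th:generic}).
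\item For every $p>q$ the converse is false at a value $\beta_*$ in \eqref{bal}. There a third eigenvalue joins the collision and the waves are spectrally stable. Stability is decided for all but finitely many nonresonant $\beta$ (Theorem~\ref{th:bal}).
\item For the Kawahara equation every nonresonant $\beta$ is decided. The waves are stable exactly when $\beta\le0$, $\beta>4/5$ or $\beta=27/95$ (Theorem~\ref{th:kaw}).
\end{itemize}
The main new step is a sign argument for the coefficient of $\ep^n$ that works for arbitrarily large $n$. We do not treat resonant waves (Wilton ripples) or nonlinearities containing derivatives. For $p\ge3$ we do not determine whether $\beta_*$ is the only exception.

\section{General Setting}

\subsection{Dispersion relation. Small-amplitude waves}

Put
$$L(k)=m(k)-m(1),\qquad \Omega(k)=kL(k).$$
We always assume \emph{nonresonance}: $L(j)\ne0$ for $j=2,3,\dots$. A wave with velocity $m(1)-\delta$ satisfies
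\begin{equation}
(L(-i\partial_x)+\delta)U-f(U)=\mbox{const}. \label{wave}
\end{equation}
The standard Lyapunov--Schmidt reduction gives a unique small solution $(U,\delta)$, analytic in $\ep$, with
$$U=\sum_j u_je^{ijx},\qquad u_{-j}=u_j\in\RR,\qquad u_0=0,\qquad u_1=\ep .$$
For $f=u^2$ the condition $u_0=0$ is no restriction, by Galilean invariance. By uniqueness, $\ep\to-\ep$ is a translation by $\pi$, so $\delta$ is even in $\ep$. Induction on $r$ in \eqref{wave} shows that the coefficient of $\ep^r$ in $U$, and hence in $f'(U)$, contains only harmonics $j$ with $|j|\le r$ and $j\equiv r\pmod2$. We take $\ep>0$.

\subsection{Floquet spectrum. Collisions of eigenvalues}

Perturbations $e^{-i\nu t}\sum_{k\in\mu+\ZZ}v_ke^{ikx}$, $\mu\in\RR$, solve the linearized equation if
\begin{equation}
(\Omega(k)-\nu)v_k=k\sum_lF_{k-l}v_l , \label{evp}
\end{equation}
where $F_j=F_{-j}\in\RR$ are the Fourier coefficients of $f'(U)-\delta$. The growth rate is $\operatorname{Im}\nu$. The eigenvalues are symmetric under conjugation, and \eqref{evp} is invariant under the reflection $(k,\nu)\to(-k,-\nu)$. We call the waves \emph{stable} if, for all sufficiently small $\ep$, all eigenvalues are real for all $\mu$. We call them \emph{unstable} if, for all sufficiently small $\ep$, some eigenvalue is not real.

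For $n\ge1$ define the even polynomial
$$G_n(\xi)=\Omega(n/2+\xi)+\Omega(n/2-\xi).$$
A \emph{collision of order $n$} is a root $\xi\in[0,n/2)$ of $G_n$ with $(n,\xi)\ne(2,0)$. We write
$$a=n/2-\xi,\qquad b=n/2+\xi,\qquad \nu_0=\Omega(-a)=\Omega(b).$$
Thus ``collision'' always refers to modes $-a<0<b$ of opposite sign. The variable of \cite{KDT} is $\gamma=-ab/n^2$. Collisions are exactly the roots $\gamma\in[-1/4,0)$ considered there, apart from the pair of modes $\pm1$, which is always present.

The \emph{cluster} of a real pair $(\mu,\nu_0)$ is the finite set $\cC=\{k\in\mu+\ZZ:\Omega(k)=\nu_0\}$. For a collision we take $\mu=b$. A collision is \emph{double} if $\cC=\{-a,b\}$. It is \emph{transversal} if $G_n'(\xi)=\Omega'(b)-\Omega'(a)\ne0$.

We need the signature condition in a form that is uniform over the spectrum.

\begin{proposition}\label{pr:loc}
Let $\nu_i$ be nonreal eigenvalues for $\ep_i\to0$ and $\mu_i\to\mu$. Along a subsequence $\nu_i\to\nu_0\in\RR$. Either $\mu\in\ZZ$ and $\nu_0=0$, or the cluster of $(\mu,\nu_0)$ is, up to reflection, that of a collision.
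\end{proposition}

\begin{proof}
If $k=0$ occurs in \eqref{evp}, then $v_0=0$. Multiplying by $\bar v_k/k$ and summing over $k\neq 0$ gives
$$\sum L(k)|v_k|^2-\langle Fv,v\rangle=\nu\sum|v_k|^2/k .$$
The left side is real, so both sides vanish. Hence the normalized eigenvectors are bounded in $H^N$, and a subsequence converges in $\ell^2$ to a unit vector $v$. Passing to the limit in \eqref{evp} shows that $\nu_i$ tends to a real $\nu_0$ and that $v$ is supported on the cluster. If $\mu=0$ and $\nu_0\ne0$, the coefficient of the mode $k=\mu_i$ is $O(\mu_i)$, so its term in $\sum|v_k|^2/k$ tends to zero. Outside the first alternative we therefore have $\sum|v_k|^2/k=0$ in the limit, and the cluster contains modes of both signs.
\end{proof}

\subsection{Reduction to the colliding modes}

Fix a cluster $\cC$, replace each mode $k$ by $k+y$, and let $y$, $\nu-\nu_0$ and $\ep$ be small. For $l\notin\cC$ the functions $g_l=(l+y)/(\Omega(l+y)-\nu)$ are analytic and uniformly bounded. These modes can be eliminated from \eqref{evp} by a Neumann series. The eigenvalues near $\nu_0$ are then the zeros of
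\begin{equation}
\cD(y,\nu,\ep)=\det\big[(\nu-\Omega(k+y))\delta_{kk'}+(k+y)T_{kk'}\big]_{k,k'\in\cC}, \label{det}
\end{equation}
where
\begin{equation}
T_{kk'}=\sum_{r\ge0}\ \sum_{l_1,\dots,l_r\notin\cC}F_{k-l_1}g_{l_1}F_{l_1-l_2}\cdots g_{l_r}F_{l_r-k'} . \label{paths}
\end{equation}
By Rouch\'e's theorem there are $|\cC|$ such zeros, counted with multiplicity. The matrix $T$ is analytic, symmetric, and real for real arguments. Each $T_{kk'}$ is $\ep^{|k-k'|}$ times an even analytic function of $\ep$, and $T_{kk}=O(\ep^2)$. If $0\notin\cC$, then $\cD=0$ is equivalent to $\det M=0$ for the symmetric matrix
\begin{equation}
M_{kk'}=\frac{\Omega(k+y)-\nu}{k+y}\,\delta_{kk'}-T_{kk'}. \label{M}
\end{equation}

\section{Recurrent Sequences}

For $j\ge1$ write $u_j=w_j\ep^j+O(\ep^{j+2})$ and $F_j=\phi_j\ep^j+O(\ep^{j+2})$. In terms of $W(z)=\sum w_jz^j$, equation \eqref{wave} gives
\begin{equation}
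w_1=1,\qquad L(j)w_j=[z^j]f(W)\quad(j\ge2),\qquad \phi_j=[z^j]f'(W), \label{w}
\end{equation}
where $[z^j]$ denotes the coefficient of $z^j$.

Consider a collision of order $n$ whose cluster has no element between $-a$ and $b$. Put $d_j=(\Omega(j-a)-\nu_0)/(j-a)$, with $1/d_j=0$ if $j=a$. Define
\begin{equation}
r_0=-1,\qquad r_j=\frac1{d_j}\sum_{i=1}^j\phi_ir_{j-i}\quad(0<j<n),\qquad B_n=-\sum_{i=1}^n\phi_ir_{n-i}. \label{B}
\end{equation}
Only monotone paths from $-a$ to $b$ contribute to \eqref{paths} at order $\ep^n$, and \eqref{B} sums over these paths. Therefore
\begin{equation}
T_{-a,b}(0,\nu_0,\ep)=B_n\ep^n+O(\ep^{n+2}). \label{TB}
\end{equation}

For $f=u^2$ we have $\phi_j=2w_j$, $w_2=1/L(2)$ and $\delta=2w_2\ep^2+O(\ep^4)$. If $k\in\cC$ and $k\pm1\notin\cC$, then \eqref{paths} gives $T_{kk}(0,\nu_0,\ep)=-2\tau(k)\ep^2+O(\ep^4)$, with the even function
\begin{equation}
\tau(k)=\frac1{L(2)}-\frac{2(k+1)}{\Omega(k+1)-\Omega(k)}-\frac{2(k-1)}{\Omega(k-1)-\Omega(k)} . \label{tau}
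\end{equation}

\section{Unfolding of Double and Triple Collisions}

At a double transversal collision the two diagonal entries of $M$ vanish together at a unique nearby point, and there $(y,\nu-\nu_0)=O(\ep^2)$. Let $\Theta(\ep)$ be the value of $T_{-a,b}$ at this point. Lemma~\ref{le:two} of the Appendix, with $\varrho=1/(ab)$, and \eqref{TB} give the following analogue of the criterion in \cite{BCMV}.

\begin{theorem}\label{th:double}
Near a double transversal collision of order $n$ the largest growth rate is
$$\sqrt{ab}\,|\Theta(\ep)|\,(1+O(\ep)),\qquad \Theta(\ep)=B_n\ep^n+O(\ep^{n+2}).$$
In particular, the waves are unstable if $B_n\ne0$.
\end{theorem}

With three modes the outcome can be different. Two modes of the same signature repel each other, and the third may pass through the gap between them.

\begin{theorem}\label{th:triple}
Let $f=u^2$. Suppose that a collision of order $n\ge2$ has the cluster $\{-c,-a,b\}$, where $c=a+n-1$ and
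\begin{equation}
\Omega'(c)<\Omega'(b)<\Omega'(a). \label{slopes}
\end{equation}
\begin{itemize}
\item[(i)] If $n=2$, all eigenvalues near $\nu_0$ are real for all small $y$ and $\ep$.
\item[(ii)] Let $n\ge3$. Put $\chi=2w_2+4(a+1)/(\Omega(a+1)-\Omega(a))$ if $n=3$, and $\chi=0$ if $n\ge4$. The waves are unstable if $B_n\ne0$ and
\begin{equation}
\big(b\tau(b)+a\tau(a)\big)\big(b\tau(b)+c\tau(c)\big)>ac\chi^2/4 . \label{cross}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Part (i).} Let $\zeta=\nu-\nu_0$. The lowest-order homogeneous part of $\cD$ in $(y,\zeta,\ep)$ is
$$(\zeta-\Omega'(b)y)\big[(\zeta-\Omega'(a)y)(\zeta-\Omega'(c)y)-4ac\ep^2\big].$$
By \eqref{slopes}, the bracket is negative at $\zeta=\Omega'(b)y$ whenever $(y,\ep)\ne0$. So this cubic has three distinct real roots, and they are uniformly separated on the circle $y^2+\ep^2=1$. By scaling, $\cD$ changes sign three times for every small $(y,\ep)\ne0$. This accounts for all its zeros.

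{\bf Part (ii).} Set $y=\ep^2Y$, $\nu=\nu_0+\ep^2Z$ and $X_k=Z-\Omega'(k)Y-2k\tau(k)$. The matrix $M/\ep^2$ is analytic in $(Y,Z,\ep)$. At $\ep=0$ its diagonal entries are $X_{-c}/c$, $X_{-a}/a$, $-X_b/b$, and its $(-c,-a)$ entry is $-\chi$. Its $(-a,b)$ entry is $-\ep^{n-2}(B_n+O(\ep^2))$, and its $(-c,b)$ entry is $O(\ep^{2n-3})$.

On the line $X_b=0$ the function $X_{-a}X_{-c}-ac\chi^2$ is quadratic in $Y$. Its leading coefficient is negative by \eqref{slopes}, and it is positive at $Y=0$ by \eqref{cross}. It therefore has two simple real zeros, and $X_{-c}\ne0$ at one of them at least. Near that zero we eliminate the mode $-c$. We obtain a symmetric $2\times2$ matrix with off-diagonal entry $-\ep^{n-2}(B_n+O(\ep))$. At $\ep=0$ its diagonal entries are
$$X_{-a}/a-c\chi^2/X_{-c}\qquad\mbox{and}\qquad -X_b/b .$$
Their $Z$-derivatives have opposite signs, and their Jacobian in $(Y,Z)$ is nonzero because the zero is simple. Lemma~\ref{le:two} gives nonreal eigenvalues.
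\end{proof}

\section{Balanced Higher Order KdV Equations}

In this section the equation is \eqref{bal}, so $L(k)=k^{2q}-1-\beta(k^{2p}-1)$. Put
$$\beta_0(k)=\frac{k^{2q}-1}{k^{2p}-1},\qquad \beta_1=\frac{2q+1}{2p+1},\qquad \beta_2=\frac{q(2q+1)}{p(2p+1)}.$$
The function $\beta_0$ decreases from $1$ to $0$ on $(0,\infty)$, and \cite[Section 6]{KDT}
$$\beta_0(2)<\beta_2<\beta_0(1)=q/p<\beta_1<\beta_0(1/2).$$
For $0<\beta<1$ the positive zeros of $L$ are $1$ and the number $K$ with $\beta_0(K)=\beta$. On $(0,\infty)$, $L$ is positive exactly between them. We factor
\begin{equation}
L=\Phi\,\ell,\qquad \ell(k)=(k^2-1)(K^2-k^2),\qquad S=K^2+1. \label{Phi}
\end{equation}
The polynomial $\Phi$ has positive coefficients in $s=k^2$. Indeed,
$$\Phi=\frac{\beta s^p-s^q+1-\beta}{(s-1)(s-K^2)} .$$
Expansion at $s=0$ shows that the coefficients of degree less than $q$ are positive, and expansion at $s=\infty$ does the same for the others. Hence $\Phi$ is positive and nondecreasing for $k\ge0$.

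\subsection{Collisions and the sign of $B_n$}

The parameter ranges in the next lemma are those of \cite[Theorems 3--5]{KDT}. We include a proof because we also need uniqueness and transversality.

\begin{lemma}\label{le:coll}
There is at most one collision of each order $n$. It exists exactly when
$$\beta_1<\beta\le\beta_0(\tfrac12)\ \ (n=1),\qquad \beta_0(2)<\beta<\beta_2\ \ (n=2),\qquad \beta_0(n)<\beta\le\beta_0(\tfrac n2)\ \ (n\ge3).$$
It has $\xi=0$ at the included endpoints and is transversal otherwise. If $n=1$, then $-a-1,\,b+1\notin\cC$. If $n\ge2$, then $G_n$ has at most one positive root $\xi_n$. This root satisfies $G_n'(\xi_n)<0$ and decreases strictly with $\beta$.
\end{lemma}

\begin{proof}
Let $h=n/2$. For $1\le i\le p$ the coefficient of $\xi^{2i}$ in $G_n/2$ is
$$\binom{2q+1}{2i}h^{2q+1-2i}-\beta\binom{2p+1}{2i}h^{2p+1-2i}.$$
If $\beta\le0$, then $G_n$ increases strictly for $\xi>0$. Since $G_1(1/2)=G_2(0)=0$ and $G_n(0)>0$ for $n\ge3$, there are no collisions.

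Let $\beta>0$. The ratio of the two binomial coefficients decreases in $i$ until it vanishes. So once a coefficient is nonpositive, all later ones are negative, and the last one is always negative. The constant term of $G_n/2$ is $\Omega(h)$.

If $h>1$ and $\Omega''(h)\ge0$, then $\Omega$ is strictly convex on $[0,h]$ and vanishes at $0$ and $1$, so $\Omega(h)>0$. For $n\ge2$ the coefficients of $G_n$ therefore change sign at most once. By Descartes' rule there is at most one positive root, and $G_n'<0$ there. It exists when $\Omega(h)>0$ if $n\ge3$, and when $\Omega''(1)>0$ if $n=2$. It is less than $h$ exactly when $G_n(h)=\Omega(n)<0$. It decreases with $\beta$ because $\partial_\beta G_n=n-a^{2p+1}-b^{2p+1}<0$.

For $n=1$, $\xi=1/2$ is always a root. If $\Omega(1/2)\ge0$, it is the only positive root. Otherwise there are exactly two, counted with multiplicity. The second is less than $1/2$ exactly when $G_1'(1/2)=2q+1-\beta(2p+1)<0$. So in the presence of a collision neither $a+1/2$ nor $b+1/2$ is a root, which says that $-a-1,\,b+1\notin\cC$.
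\end{proof}

For nonresonant $\beta\in(0,\beta_2)$ we have $K>1$, and there is a transversal collision of order $n=\lceil K\rceil$. We call it the \emph{first collision}.

\begin{lemma}\label{le:first}
The first collision satisfies
$$0<a<1,\qquad n-1<b<K,\qquad \nu_0>0,\qquad d_1<0,\qquad d_j>0\quad(2\le j<n).$$
For each $n$ it is double for all but at most one $\beta$. At that value its cluster is $\{-c,-a,b\}$ with $c=a+n-1$, inequality \eqref{slopes} holds, and $b<n-\frac12<K<c$.
\end{lemma}

\begin{proof}
For $n=2$, $a<1$ is clear. For $n\ge3$ it follows from $G_n(n/2-1)=\Omega(n-1)>0$. Hence $\nu_0=-\Omega(a)>0$, which gives $b<K$ and $d_1<0$. For $2\le j<n$ we have $G_j(j/2)=\Omega(j)>0$, so $G_j>0$ on $(0,j/2]$. Therefore $(j-a)d_j=G_j(j/2-a)>0$. Finally, $\Omega(j-a)<0$ for $j>n$.

Any further element of the cluster is thus $-c$ with $c>K$. The pair $(b,c)$ is then a collision of order $b+c\ge3$ with $\xi>0$. So $2n-2<b+c<2K<2n$, which forces $b+c=2n-1$. The inequalities $G_n'(\xi_n)<0$ and $G_{2n-1}'(\xi_{2n-1})<0$ are \eqref{slopes}. Moreover $\xi_n+\xi_{2n-1}=(n-1)/2$, and by monotonicity this holds for at most one $\beta$.
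\end{proof}

From $\Omega(b)=-\Omega(a)$ and $\Phi(a)\le\Phi(b)$ we also obtain
\begin{equation}
b(b^2-1)(K^2-b^2)\le a(1-a^2)K^2<0.385\,K^2. \label{close}
\end{equation}

\begin{proposition}\label{pr:sign}
At the first collision $B_n<0$ in each of the following cases:
\begin{itemize}
\item[(i)] $n=2$ or $n\ge5$;
\item[(ii)] $n\in\{3,4\}$ and $K$ is sufficiently close to $n$;
\item[(iii)] $n=4$ and $(p,q)=(2,1)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{w}, $L(j)w_j=\sum_{i=1}^{j-1}w_iw_{j-i}$. Hence $w_j>0$ for $j<n$, and $w_n<0$. With $D=-d_1>0$, the recurrence \eqref{B} reads
\begin{equation}
r_1=\frac2D,\qquad d_jr_j=2\sum_{i=1}^{j-1}w_{j-i}r_i-2w_j,\qquad -\frac{B_n}2=-w_n+\sum_{i=1}^{n-1}w_{n-i}r_i. \label{rec}
\end{equation}
This settles $n=2$. For $n\ge3$ consider the inequalities
\begin{align}
d_j+D&\le2L(j)\qquad(2\le j\le n-2), \label{ia}\\
D&\le d_{n-1}. \label{ib}
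\end{align}
If \eqref{ia} holds, then $r_j\ge r_1w_j$ for $1\le j\le n-2$. Indeed, by induction,
$$d_jr_j\ge2r_1L(j)w_j-2w_j=r_1w_j(2L(j)-D)\ge d_jr_1w_j .$$
It follows that $r_{n-1}>-2w_{n-1}/d_{n-1}$. If \eqref{ib} also holds, then $r_{n-1}+w_{n-1}r_1>0$, and \eqref{rec} gives $B_n<0$.

For $n\ge5$ both inequalities are proved in Lemma~\ref{le:ineq}. As $K\uparrow n$ we have $a\to0$, $D\to0$ and $d_j\to L(j)>0$ for $2\le j<n$, so both hold in case (ii). In case (iii), Lemma~\ref{le:ineq} gives \eqref{ia} and $L(3)(2L(2)-D)\ge Dd_2$. The latter says that
$$r_2=\frac{2w_2(2L(2)-D)}{Dd_2}\ge\frac{2w_2}{L(3)}=w_3 .$$
Then $r_3>0$ and $B_4<0$ by \eqref{rec}.
\end{proof}

\subsection{Spectral stability}

\begin{theorem}\label{th:bal}
Let $p>q\ge1$. There are a number $\beta_*\in(\beta_0(2),\beta_2)$ and a finite set $E_{p,q}\subset(0,\beta_0(2))$ such that the small-amplitude waves of \eqref{bal} are
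\begin{itemize}
\item[(i)] stable if $\beta\le0$, $\beta>\beta_0(1/2)$, or $\beta=\beta_*$;
\item[(ii)] unstable for every other nonresonant $\beta\notin E_{p,q}$.
\end{itemize}
At $\beta_*$ there are collisions of orders $2$ and $3$ away from the origin.
\end{theorem}

\begin{proof}
For $\beta\in(\beta_0(2),\beta_2)$ the first collision has order $2$. It is triple when $\Omega(1+a)-\Omega(a)=0$. As $\beta\downarrow\beta_0(2)$ we have $a\to0$, and this difference is positive. As $\beta\uparrow\beta_2$ we have $a\to1$, and it tends to $\Omega(2)<0$. So it vanishes at some $\beta_*$, which is unique by Lemma~\ref{le:first}.

The spectrum near the origin is governed by Lemma~\ref{le:origin}. In its notation,
$$\kappa=(2p+1)(\beta_1-\beta),\qquad \rho=p(2p+1)(\beta_2-\beta),\qquad \Gamma=\frac1{L(2)}-\frac2\kappa=\frac{\beta H_p-H_q}{\kappa L(2)},$$
where $H_j=2\cdot4^j-2j-3$. The sequence $H_j/(2j+1)$ is positive and increasing. Hence $\Gamma>0$ for $\beta>\beta_1$, while $\Gamma<0$ for $\beta\le0$ and for $\beta_0(2)<\beta<\beta_1$.

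{\bf Part (i).} In all three cases $\rho\Gamma<0$, so the eigenvalues with $(\mu,\nu)$ near $(0,0)$ are real. In the first two cases there are no collisions. At $\beta_*$ the only collisions have orders $2$ and $3$. Up to reflection, both belong to the cluster of Theorem~\ref{th:triple}(i). Stability follows from Proposition~\ref{pr:loc}.

{\bf Part (ii).} Let $\beta_1<\beta\le\beta_0(1/2)$, and take the collision of order $1$. Set $y=0$ and $\nu=\nu_0+\ep Z$. Since $-a-1,\,b+1\notin\cC$, the limit of $\ep^{-|\cC|}\cD$ is a monic polynomial with the factor $Z^2+4ab$. Hurwitz's theorem gives instability.

If $\beta_2\le\beta<\beta_1$, then $\Gamma<0$ and $G_2(\xi)<0$ for $\xi>0$. If $\beta=\beta_1$, then $\kappa=0\ne\rho$. Lemma~\ref{le:origin}(ii) gives instability in both cases.

Let $0<\beta<\beta_2$, $\beta\ne\beta_*$. If the first collision is double, Theorem~\ref{th:double} and Proposition~\ref{pr:sign} give instability unless $n\in\{3,4\}$ and $B_n=0$. The equation $G_n(\xi)=0$ makes $\beta$, and hence $B_n$, a rational function of $\xi$. By Proposition~\ref{pr:sign}(ii), $B_3$ and $B_4$ have finitely many zeros.

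It remains to consider the triple collisions, of which there is at most one for each $n\ge3$. It suffices to prove \eqref{cross} for large $n$. As $n\to\infty$ we have $\beta\to0$, and \eqref{close} gives $K-b\to0$. Hence $a\to1/2$ and $c-K\to0$. In particular $\nu_0$ and $\tau(a)$ stay bounded. At the points $k=b\pm1$ and $k=c\pm1$,
$$|L(k)|\ge\Phi(0)|\ell(k)|=(1-\beta)|\ell(k)|/K^2\to\infty .$$
So $\tau(b)$ and $\tau(c)$ tend to $1/(4^q-1)$, and both factors in \eqref{cross} tend to $+\infty$. Theorem~\ref{th:triple}(ii) applies.
\end{proof}

\subsection{The Kawahara equation}

\begin{theorem}\label{th:kaw}
Let $\beta\ne1/(1+j^2)$ for $j=2,3,\dots$. The small-amplitude $2\pi$-periodic waves of
$$u_t=u_{xxx}+\beta u_{xxxxx}+(u^2)_x$$
are stable if $\beta\le0$, $\beta>4/5$, or $\beta=27/95$. They are unstable for every other $\beta$.
\end{theorem}

\begin{proof}
Here $\beta_0(1/2)=4/5$. We must compute $\beta_*$ and settle the cases left open in the last proof. For $0<\beta<1$ we have $S=1/\beta$, and after rescaling $t$ and $u$ we may take $L=\ell$. Then
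\begin{equation}
\begin{aligned}
\Omega(k\pm1)-\Omega(k)&=\pm k(k\pm1)\big(3S-5(k^2\pm k+1)\big),\\
G_2(\xi)&=\xi^2(6S-20-10\xi^2).
\end{aligned} \label{diff}
\end{equation}
At $\beta_*$ we get $3S=10+5(1-a)^2=5(a^2+a+1)$. Hence $a=2/3$ and $S=95/27$, and the cluster is $\{-5/3,-2/3,4/3\}$.

{\bf Zeros of $B_n$.} By Proposition~\ref{pr:sign} only $n=3$ remains. Put $P=ab\in(0,2)$, $\Lambda=8-3P$ and $\eta=(20-8P)/\Lambda$. The equation $G_3=0$ gives $S=5(P^2-9P+16)/\Lambda$. By \eqref{diff}, $d_1=-10a(\eta-a)$ and $d_2=-10b(\eta-b)$. It follows that
$$d_1d_2=\frac{100P(P-2)^2(9P-20)}{\Lambda^2},\qquad L(3)=\frac{40P(P-3)}\Lambda,$$
$$d_1+d_2+2L(2)=\frac{10(9P^2-37P+36)}\Lambda .$$
Substitution in \eqref{B} yields
$$B_3=\frac{4\big[d_1d_2+L(3)(d_1+d_2+2L(2))\big]}{L(2)L(3)d_1d_2}=\frac{400P(5P-8)}{L(2)L(3)d_1d_2}.$$
The only zero is $P=8/5$, that is, $\beta=2/13$. There $K<5/2$, so the collision is double. Lemma~\ref{le:fifth} shows that $\Theta(\ep)$ has exact order $\ep^5$, and Theorem~\ref{th:double} gives instability.

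{\bf Triple collisions with $n\ge3$.} We now know that $B_n\ne0$ at these collisions, so it suffices to check \eqref{cross}. Write $h=n-\frac12$, $b=h-\xi$, $c=h+\xi$ and $a=\frac12+\xi$. The equation $G_{2n-1}(\xi)=0$ gives
$$0<S-h^2-1=\xi^2\,\frac{5\xi^2+7h^2-3}{3\xi^2+h^2-1}<8\xi^2 .$$
By \eqref{tau} and \eqref{diff},
$$\tau(k)=\frac1{3(S-5)}-\frac4{5\Delta(k)},\qquad \Delta(k)=(k^2+1-3S/5)^2-k^2 .$$
In each case below $\Delta(a)>0$, and $\Delta$ is positive and increasing on $[b,\infty)$.

If $n\ge5$, then $S>21$, and \eqref{close} gives $b^2>S-5/4$. Hence
$$\Delta(b)>(2S/5-1/4)^2-S+5/4,\qquad \Delta(a)>(3S/5-2)^2-1 .$$
Both bounds exceed $12(S-5)/5$. So $\tau(a),\tau(b),\tau(c)>0$, and \eqref{cross} holds.

If $n=4$, two applications of \eqref{close}, starting from $b>3$ and $K>7/2$, give $\xi<0.02$. Then $13.25<S<13.26$, $\Delta(b)<15.84$ and $\Delta(c)<17.3$. Thus
$$b\tau(b)<-0.035,\qquad c\tau(c)<0,\qquad a\tau(a)<0.022,$$
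and \eqref{cross} holds.

If $n=3$, the same argument gives $\xi<0.043$. Then $7.25<S<7.265$, $\Delta(b)<2.16$ and $\Delta(c)<3.25$. Thus
$$b\tau(b)<-0.54,\qquad c\tau(c)<-0.24,\qquad a\tau(a)<0.09,\qquad 0<\chi<0.94 .$$
The left side of \eqref{cross} exceeds $0.35$, and the right side is less than $0.31$.
\end{proof}

\section{General Dispersion Relations}

The sign of $B_n$ for the balanced equations gives a converse to \cite[Theorem 2]{KDT} for the general equation \eqref{pde}.

\begin{theorem}\label{th:generic}
Let $f_2\ne0$, let $J$ be a finite set of at least two positive integers, and let $m(k)=\sum_{j\in J}\alpha_jk^{2j}$. For almost every $\alpha\in\RR^J$ the equation is nonresonant, and every collision, of every order $n$, is double and transversal with $\nu_0\ne0$ and $B_n\ne0$. Each collision then produces unstable spectrum with largest growth rate
$$\sqrt{ab}\,|B_n|\,\ep^n(1+O(\ep)).$$
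For these $\alpha$, unstable spectrum at a distance from the origin bounded below as $\ep\to0$ exists if and only if there is a collision.
\end{theorem}

\begin{proof}
Resonances and collisions with $\xi=0$ occur on countably many hyperplanes. Fix $n$ and $q<p$ in $J$. We have $G_n=\sum\alpha_jR_j(\xi)$, where $R_j=a^{2j+1}+b^{2j+1}-n$ does not vanish for $0<\xi<n/2$. Solving $G_n=0$ for $\alpha_q$ parametrizes the remaining collisions by
$$\big((\alpha_j)_{j\ne q},\xi\big)\in\RR^{|J|-1}\times(0,n/2).$$
The map from these parameters to $\alpha$ is a smooth map between spaces of equal dimension, so it takes null sets to null sets. It therefore suffices to show that none of the countably many rational functions
$$L(j)\ \ (j\ge2),\qquad \Omega(j-a)-\nu_0\ \ (j\ne0,n),\qquad \nu_0,\qquad G_n',\qquad B_n$$
of the parameters vanishes identically. We test them on $m=s(k^{2q}-\beta k^{2p})$, $s>0$.

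For $n=1$ we have $B_1=2f_2$. Let $\beta\downarrow\beta_1$, so that $a\to0$. Then $\nu_0\ne0$ for small $a$, and $\Omega(j-a)-\nu_0\to\Omega(j)\ne0$ for $|j|\ge2$. Lemma~\ref{le:coll} covers $j=-1$ and $G_1'$.

For $n\ge2$ take $K$ slightly less than $n$. By Lemma~\ref{le:first}, all the functions other than $B_n$ are nonzero. In \eqref{w} put $W(z)=(s/f_2)\widetilde W(f_2z/s)$. Then $\widetilde W$ solves \eqref{w} for the dispersion relation of \eqref{bal} and the nonlinearity $f_2s^{-2}f(su/f_2)=u^2+O(s)$. Consequently
$$B_n=s^{1-n}f_2^n\big(\widetilde B_n+O(s)\big),$$
where $\widetilde B_n$ is the coefficient for \eqref{bal}. It is negative by Proposition~\ref{pr:sign}, so $B_n\ne0$ for small $s$.

The remaining statements follow from Theorem~\ref{th:double} and Proposition~\ref{pr:loc}.
\end{proof}

The hypothesis $f_2\ne0$ cannot simply be omitted. If $f$ is odd, then $U(x+\pi)=-U(x)$ and $F_j=0$ for odd $j$. Then $\Theta\equiv0$ at every double transversal collision of odd order.

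\section*{Appendix}

\begin{lemma}\label{le:two}
Let $M(y,\nu,\ep)$ be a symmetric $2\times2$ matrix, analytic near the origin and real for real arguments. Assume that $M(0,0,0)=0$, that $M_{12}(y,\nu,0)\equiv0$, and that at the origin
$$\varrho:=-\partial_\nu M_{11}\,\partial_\nu M_{22}>0,\qquad \det\frac{\partial(M_{11},M_{22})}{\partial(y,\nu)}\ne0 .$$
Let $\Theta(\ep)$ be the value of $M_{12}$ where $M_{11}=M_{22}=0$. Among the zeros of $\det M$ with $y$ real, in a fixed small neighborhood of the origin, the supremum of $\operatorname{Im}\nu$ is $\varrho^{-1/2}|\Theta(\ep)|(1+O(\ep))$.
\end{lemma}

\begin{proof}
Write $M_{ii}=A_i\,(\nu-\nu_i(y,\ep))$, where $A_i\ne0$ and $\nu_i$ are analytic and real for real arguments. Use $r=(\nu_1-\nu_2)/2\in\RR$ and $\zeta=\nu-(\nu_1+\nu_2)/2$ as coordinates. Then $\det M=0$ becomes
$$\zeta^2+\psi^2=r^2,\qquad \psi=M_{12}/\sqrt{-A_1A_2}=\psi_0+O\big(\ep(|r|+|\zeta|)\big).$$
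Here $\psi_0$ is real and $|\psi_0|=\varrho^{-1/2}|\Theta|(1+O(\ep))$. At $r=0$ the contraction principle solves $\zeta=\pm i\psi$, with $\zeta=\pm i\psi_0(1+O(\ep))$. This gives the lower bound.

Conversely, let $\zeta=\zeta'+i\zeta''$ be a zero with $\zeta''\ne0$, and write $\psi=\psi'+i\psi''$. Since $\psi$ is real for real $\zeta$, we have $\psi''=O(\ep\zeta'')$. The imaginary part of the equation gives $\zeta'=O(\ep\psi')$. The real part then gives $r^2+(\zeta'')^2=(\psi')^2(1+O(\ep^2))$. Hence $|r|+|\zeta|=O(|\psi'|)$, so $\psi'=\psi_0(1+O(\ep))$ and $|\zeta''|\le|\psi_0|(1+O(\ep))$.
\end{proof}

The index $\rho\Gamma$ below is the known modulational index \cite{HJ,MR}. We give a proof because we also need the cases $L(0)=0$, $\Omega'(1)=0$, $\rho=0$ and $\kappa=0$, which are excluded in \cite{MR}.

\begin{lemma}\label{le:origin}
Let $f=u^2$, $\kappa=\Omega'(1)-\Omega'(0)$, $\rho=\Omega''(1)/2$ and, if $\kappa\ne0$, $\Gamma=1/L(2)-2/\kappa$.
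\begin{itemize}
\item[(i)] If $\kappa\ne0$ and $\rho\Gamma<0$, all eigenvalues with $(\mu,\nu,\ep)$ near zero are real.
\item[(ii)] The waves are unstable if $\kappa\ne0$ and $\Gamma G_2(y)>0$ for small $y>0$. They are also unstable if $\kappa=0\ne\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $\cC=\{-1,0,1\}$. Let $\kappa\ne0$, $y\ne0$, and $\nu=(\Omega'(1)+X)y$ with $X$ small. Divide the row $k=0$ in \eqref{det} by $y$ and eliminate that mode. This leaves a matrix $M$ of the form \eqref{M} on the modes $\pm1$, with $T$ replaced by
$$\widetilde T_{kk'}=T_{kk'}-\frac{T_{k0}T_{0k'}}{\Omega'(1)+X-L(y)+T_{00}}=\ep^2(2\Gamma+o(1)).$$
It is analytic in $(y,X,\ep)$, including at $y=0$.

{\bf Part (i).} In the basis $(1,\pm1)/\sqrt2$, let $M_\pm$ be the diagonal entries of $M$ and $M_0$ the off-diagonal entry. By the reflection symmetry, $M_\pm$ are even in $y$ and $M_0$ is odd. Differentiating \eqref{wave} in $x$ shows that $M_-=0$ at $y=0$. Therefore
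$$M_-=y^2(\rho+o(1)),\qquad M_0=-y\big(X+O(y^2+\ep^2)\big),\qquad M_+=\rho y^2-4\Gamma\ep^2+o(y^2+\ep^2),$$
and
$$y^{-2}\det M=\rho^2y^2-4\rho\Gamma\ep^2-X^2+o(X^2+y^2+\ep^2).$$
This is positive at $X=0$ and negative at $X=\pm X_0$, for a small fixed $X_0$. Two of the three zeros of $\cD$ are thus real, and so is the third. The case $y=0$ follows by continuity.

{\bf Part (ii).} If $\kappa\ne0$, choose a small $y>0$ with $G_2(y)=4\Gamma\ep^2$, so that $\ep=O(y)$. Put $\nu=\frac12(\Omega(1+y)-\Omega(1-y))+\ep^2Z$. Then $X\to0$ and
$$\ep^{-4}\det M\to-Z^2-4\Gamma^2 .$$
If $\kappa=0$, put $\ep^2=Ay^3$ and $\nu=\Omega'(1)y+y^2Z$ with $A>0$ fixed. Expanding \eqref{det} gives
$$y^{-6}\cD\to Z^3-\rho^2Z-8\rho A ,$$
which has nonreal roots for large $A$. In both cases Hurwitz's theorem applies.
\end{proof}

\begin{lemma}\label{le:ineq}
At the first collision, \eqref{ia} holds for $n\ge4$ and \eqref{ib} holds for $n\ge5$. If $n=4$ and $(p,q)=(2,1)$, then $L(3)(2L(2)-D)\ge Dd_2$.
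\end{lemma}

\begin{proof}
All claims are homogeneous in $L$, so we normalize $\Phi(1)=1$ in \eqref{Phi}. We have $S>10$. Put $e=1-a$. Then
$$D=|L(e)|+\frac{|\Omega(a)|}e,\qquad d_2+D=L(1+e)+|L(e)|+\frac{|\Omega(a)|}{e(1+e)} .$$
Define $D^0$ and $d_2^0$ by the same formulas with $\ell$ in place of $L$. Since $\Phi$ is nondecreasing, $D\le D^0$ and $d_2+D\le\Phi(2)(d_2^0+D^0)$. By \eqref{diff},
\begin{equation}
\begin{aligned}
D^0&=a(3S-5+5ae)\le3S-5-e(3S-10),\\
d_2^0&\le\frac{2e^2}{1+e}(3S-10)\le e(3S-10).
\end{aligned} \label{D0}
\end{equation}
Thus $D\le3K^2-2$. Also $d_2^0+D^0\le3S-5\le6S-30=2\ell(2)$, which proves \eqref{ia} for $j=2$.

Let $3\le j\le n-2$ and $k=j-a$. Since $d_j<L(k)\le\Phi(j)\ell(k)$, it suffices to show that
$$2\ell(j)-\ell(k)-3K^2+2\ge0 .$$
For fixed $k$ the left side increases with $K$, so we may replace $K$ by $j+1$. With $\theta=j^2-k^2\in(0,2j-1)$ we then have
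$$\ell(k)=(j^2-1-\theta)(2j+1+\theta)\le\ell(j)+(2j-1)(j^2-2j-2).$$
The left side is therefore at least $3j^2-6j-4>0$.

For $n\ge5$ let $k=b-1\in(3,K-1)$. Since $\ell$ is concave in $k^2$ and $K>4$,
$$\ell(k)\ge\min\{\ell(3),\ell(K-1)\}\ge7K^2/2 .$$
Hence $d_{n-1}=L(k)-|\Omega(a)|/k\ge7K^2/2-K^2/3>D$.

In the last case $\Phi=1$. By \eqref{D0}, $2L(2)-D\ge(e+\frac14)(3S-10)$. Since $2e\le(1+e)(e+\frac14)$, it follows that $d_2\le e(2L(2)-D)$. Finally, $3+e<K<4$ gives $L(3)=8(K^2-9)\ge48e\ge eD$.
\end{proof}

A vanishing leading coefficient, repaired two orders later, also occurs for water waves in deep water \cite{BMV}.

\begin{lemma}\label{le:fifth}
For $L=(k^2-1)(\frac{11}2-k^2)$ and $f=u^2$, the collision of order $3$ has $\Theta(\ep)=2C\ep^5+O(\ep^7)$ with $-0.043<C<-0.041$.
\end{lemma}

\begin{proof}
Here $\xi=\sqrt{65}/10$. All quantities below are explicit elements of $\mathbb Q(\sqrt{65})$, and the decimals are their rounded values. By \eqref{diff},
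$$d_1,d_2=-\tfrac{19}4\mp\tfrac{15}2\xi,\qquad d_{-1},d_4=-\tfrac{97}4\pm\tfrac{75}2\xi .$$
The numbers $t_j=2/d_j$ are
$$t_{-1}=0.334254,\qquad t_1=-0.185242,\qquad t_2=1.542385,\qquad t_4=-0.036708 .$$
Write $u_j=w_j\ep^j+w_j'\ep^{j+2}+\cdots$. Equation \eqref{wave} gives $w_2=\frac29$, $w_3=-\frac1{63}$, $w_4=-\frac4{35721}$, and
$$w_2'=\frac{2(w_3-w_2^2)}{L(2)}=-\frac{148}{5103},\qquad w_3'=\frac{2(w_2'+w_4-w_2w_3)}{L(3)}=\frac{457}{250047}.$$
The diagonal of $M$ vanishes at $(y,\nu-\nu_0)=(y_2,\nu_2)\ep^2+O(\ep^4)$, where
$$\nu_2=\Omega'(a)y_2-2a(w_2-t_1-t_{-1})=\Omega'(b)y_2+2b(w_2-t_2-t_4).$$
With $\Omega'(a)=2.72743$ and $\Omega'(b)=-43.22743$ we get $y_2=-0.126609$ and $\nu_2=-0.446899$.

In \eqref{paths}, the steps $F_0=-\delta$ have the effect of adding $\delta$ to $1/g_l$. Together with the shift of $(y,\nu)$, this changes $d_j$ by $d_j'\ep^2+O(\ep^4)$, where
$$d_j'=\frac{(\Omega'(j-a)-d_j)y_2-\nu_2}{j-a}+2w_2,\qquad d_1'=-1.02394,\qquad d_2'=-0.36867 .$$
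The coefficient of $\ep^3$ in $\Theta/2$ is $w_3+w_2(t_1+t_2)+t_1t_2=0$. At order $\ep^5$ the monotone paths contribute
\begin{align*}
w_3'+w_2'(t_1+t_2)&=-0.03753,\\
-\tfrac12t_1^2(w_2+t_2)d_1'-\tfrac12t_2^2(w_2+t_1)d_2'&=0.04722 .
\end{align*}
Every other path of this order has exactly one backward step, of length one. In terms of the index $j$ of the mode $j-a$, this step is $0\to-1$, $2\to1$ or $4\to3$. The respective contributions are
\begin{align*}
t_{-1}\big[w_4+w_3t_2+w_2t_1(w_2+t_2)\big]&=-0.03250,\\
t_1t_2(w_2+t_1)(w_2+t_2)&=-0.01864,\\
t_4\big[w_4+w_3t_1+w_2t_2(w_2+t_1)\big]&=-0.00057 .
\end{align*}
The sum of the five terms is $C=-0.0420$ to four decimals.
\end{proof}

\end{document}
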